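\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\slk}{\operatorname{sl}}

\title{Analytic satellites in large tubes\\ and a holomorphic Dehn lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $K$ be a knot in the unit sphere of $\C^2$ that bounds a complex curve in the ball. We estimate the 4-ball genus of analytic links in a standard contact neighbourhood of $K$ of arbitrary size. It is at least $g_4(K)$ for winding number one, and at least $\frac n2 g_4(K)-3n+2$ for winding number $n\ge2$. The factor $\frac12$ is optimal. We also prove that in the boundary of a strictly pseudoconvex domain in a Stein surface, every loop that is contractible in the domain is homotopic to the boundary of an \emph{embedded} holomorphic disc. This answers a question of J\"oricke.
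\end{abstract}

\noindent {\em Mathematics Subject Classification (2020)}

\noindent {\em Primary:} 57K10, 32E10, 32Q65

\noindent {\em Secondary:} 32H02, 57K33

\section{Introduction}

All knots and links are smooth and oriented. A link $L$ in a tubular neighbourhood $N$ of a knot $K\subset S^3$ represents a multiple $n[K]$ in $H_1(N)$, and $n$ is called its winding number. We call $L$ a closed $n$-braid around $K$ if, for some product structure on $N$, it meets each meridian disc transversally and positively in $n$ points. In the Seifert framing such a link is the closure of an element $\beta$ of the braid group $\mathcal B_n$, and we write $L=\beta(K)$.

Schubert \cite{S} showed that the Seifert genus of a knot with winding number $n$ is at least $|n|$ times that of $K$. No such estimate holds for the smooth 4-ball genus $g_4$, because the slice knot $K\#-K$ has winding number one. J\"oricke \cite{J2} found that an estimate reappears when both knots come from complex curves.

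Regard $S^3$ as the boundary of the unit ball $\mathbb B^2\subset\C^2$, with the contact structure $\xi$ of complex tangencies. A link is \emph{analytic} if it is cut out transversally by a complex curve defined near the closed ball. A singular curve will always be replaced by a small smooth perturbation. Analytic links are transverse to $\xi$. Up to isotopy they are the closures of quasipositive braids, that is, of products of conjugates of the generators $\sigma_i$ \cite{R,BO}. A connected complex curve $Y$ satisfies $g(Y)=g_4(\partial Y)$ (\cite{KM}, see also \cite[Section 3]{J2}). For an analytic knot, the Ozsv\'ath--Szab\'o invariant and the self-linking number are $\tau=g_4$ and $\slk=2g_4-1$ \cite{P,He}.

Suppose $K$ bounds a nonsingular curve. By \cite[Theorem 1]{J2}, every analytic knot $L$ in a sufficiently thin neighbourhood of $K$ has $n\ge0$ and
\begin{equation}\label{thin}
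g_4(L)\ge n\,g_4(K)-\Big[\frac{n-1}2\Big].
\end{equation}
Thinness is used to keep the curve bounded by $L$ close to the curve bounded by $K$. J\"oricke asked how large the neighbourhood may be, and whether any tubular neighbourhood will do when $n=1$. For $n=2$, quasipositive cables of Orevkov show that the ratio $g_4(L)/(ng_4(K))$ can be close to $\frac23$ (\cite{O1}, see \cite[Example 3]{J2}).

We remove the restriction on size for the neighbourhoods that are natural in contact geometry. Write $w=re^{i\varphi}$. A \emph{standard tube} of radius $R_0\in(0,\infty]$ around a transverse knot $K$ is the image of a coorientation preserving contact embedding
$$
\big(\{(\theta,w)\in S^1\times\C:\ |w|<R_0\},\ \ker(d\theta+2r^2d\varphi)\big)\longrightarrow(S^3,\xi)
$$
which takes $S^1\times\{0\}$ to $K$. Every transverse knot has thin standard tubes, but a standard tube can also be dense in $S^3$ (Example 1).

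\begin{thm}
Let $K$ be transversely isotopic to an analytic knot, with $g_4(K)\ge1$, and let $N$ be a standard tube around $K$ of any radius. Let $L\subset N$ be an analytic link of winding number $n$ that bounds a connected complex curve. Then $n\ge0$, and the following holds.
\begin{enumerate}
\item[1.] If $n=1$, then $g_4(L)\ge g_4(K)$.
\item[2.] If $n\ge2$, then
\begin{equation}\label{half}
g_4(L)\ge\frac n2\,g_4(K)-3n+2 .
\end{equation}
\end{enumerate}
The factor $\frac12$ cannot be improved.
\begin{enumerate}
\item[3.] For each even $n\ge2$ and each $g\ge1$ there are $K$, $N$ and a knot $L$ as above with $g_4(K)=g$ and $g_4(L)=\frac n2(g+2)$.
\end{enumerate}
\end{thm}

Thus in large tubes the leading term of \eqref{thin} survives for $n=1$ and is exactly halved for even $n$. Two cases remain open. We do not treat tubular neighbourhoods that lie in no standard tube, and we do not know the best factor for odd $n\ge3$.

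The estimates rest on a structure theorem, in which $K$ need not bound a complex curve.

\begin{thm}
Let $N$ be a standard tube around a transverse knot $K$ with $\slk(K)>0$. Let $L\subset N$ be an analytic link of winding number $n$, bounding the complex curve $Y$. Then $n\ge0$. If $n>0$, some compact subsurface of $Y$ has a smooth proper embedding into the 4-ball whose boundary is a closed $n$-braid around $K$.
\end{thm}

For closed braids no analyticity is needed at all.

\begin{prop}
Let $K$ be any knot, let $n\ge2$, and let $\beta\in\mathcal B_n$ have connected closure. Then $g_4(\beta(K))\ge\frac n2\,\tau(K)-2n+1$.
\end{prop}

The idea of cutting $Y$ by a Levi-flat solid torus is taken from \cite[Proposition 1]{J2}, where the solid torus is provided by a tubular neighbourhood of the curve bounded by $K$. In a large tube we have to construct it, and we do so by the method of filling by holomorphic discs \cite{E}. Orevkov \cite{O2} used fillings of spheres in a similar way to split quasipositive connected sums. Fillings of totally real tori were studied by Duval and Gayet \cite{DG} and by Zehmisch \cite{Z}. The new point here is that the condition $\slk(K)>0$ excludes bubbling for all the almost complex structures we need. Proposition 1 is a short consequence of inequalities of Chen \cite{Ch} and of Feller and Krcatovich \cite{FK} for the invariant $\Upsilon$.

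\medskip

We now turn to the problem that motivated \cite{J2}. Let $\Omega$ be a relatively compact, smoothly bounded, strictly pseudoconvex domain in a Stein surface. J\"oricke proved in \cite{J1} that a loop in $\partial\Omega$ which is contractible in $\overline\Omega$ is homotopic in $\partial\Omega$ to the boundary of an immersed holomorphic disc. She asked there which loops are represented by embedded discs. In \cite{J2} she asked for the least number of double points in a given homotopy class, and whether three specific discs in the Milnor fibre of $x^2+y^3+z^5$ attain it. She showed that they are minimal among discs whose boundaries stay very close to the given ones. Without this constraint the least number is always zero.

\begin{thm}{\bf (Holomorphic Dehn lemma)}
Every loop in $\partial\Omega$ that is contractible in $\overline\Omega$ is freely homotopic in $\partial\Omega$ to the boundary of an embedded holomorphic disc in $\Omega$. The disc extends holomorphically across $\partial\Omega$ and meets it transversally.
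\end{thm}

The complex structure of $\Omega$ is not deformed. The usual way of pushing the boundary of a disc outwards is the Riemann--Hilbert method \cite{FG,DF1}, which creates double points in dimension two. In $\C^2$ these can be avoided by using shears and other automorphisms \cite{GS,FW,AF}. A general Stein surface has no such automorphisms. We use shears that are defined only on part of the surface, and we discard the part of the disc on which they are undefined.

Section 2 contains examples. Theorem 2 is proved in Section 3, and Proposition 1 and Theorem 1 in Section 4. Sections 5 and 6 prove Theorem 3 and are independent of Sections 3 and 4.

\section{Examples}

\noindent{\bf Example 1.} (A dense standard tube.)

\smallskip

Let $p,q$ be coprime and $K=\{z_1^p=z_2^q\}\cap S^3$. The circle action $(e^{iqt}z_1,e^{ipt}z_2)$ preserves $\xi$ and is transverse to it. The complement $N$ of the set $\{z_1^p\bar z_2^q\in(-\infty,0]\}$ is a principal circle bundle over a slit plane, with projection $z_1^p/z_2^q$. The invariant contact form that equals $1$ on the generator is a connection whose curvature is an area form. By Moser's theorem the base is isomorphic to a round disc with the form $d(2r^2d\varphi)$, the image of $K$ being the centre. After a gauge transformation $N$ becomes a standard tube around $K$.

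\bigskip

\noindent{\bf Example 2.} (Quasipositive cables of small genus.)

\smallskip

In $\mathcal B_4$ put
$$
a=\sigma_1,\quad b=\sigma_2,\quad d=\sigma_1\sigma_3,\quad c=bdb,\quad x=dbd^{-1}.
$$
The braid $c$ is the 2-cable of a positive crossing. It commutes with $d$, and $cd^{-1}=bx$. Let $k=2g+1$ and $l=k-2$. The closure of
$$
\beta=c^kd^{-l}a^{-l}
$$
is the $(2,6-k)$-cable of the torus knot $T_{2,k}$. We claim that $\beta$ is quasipositive. First,
$$
c^ld^{-l}=(bx)^l=q\,x^l,\qquad q=\prod_{j=0}^{l-1}x^jbx^{-j}.
$$
Next put $u=dab$. The relation $aba=bab$ gives $xu=ua$. Since $c^2=d^2bxbx$, the braid
$$
v=u^{-1}c^2=(b^{-1}\sigma_3b)\,xbx
$$
is quasipositive. Hence so is
$$
\beta=q\,x^l\,uv\,a^{-l}=q\,u\,(a^lva^{-l}).
$$
Its exponent sum is $k+6$. So its closure has 4-ball genus $\frac12(k+3)=g+2$, while $g_4(T_{2,k})=g$. Related computations with 4-braids occur in Feller's work on cobordisms between torus knots \cite{Fe}.

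\bigskip

\noindent{\bf Example 3.} (The Poincar\'e sphere.)

\smallskip

The Milnor fibre $\Omega=\{x^2+y^3+z^5=\varepsilon\}\cap\mathbb B^3$ is simply connected, and $\pi_1(\partial\Omega)$ has order $120$. The discs considered in \cite{J2} are cut out by $x=\varepsilon^{1/2}$, $y=\varepsilon^{1/3}$ and $z=\varepsilon^{1/5}$. They are the cuspidal curves $y^3+z^5=0$, $x^2+z^5=0$ and $x^2+y^3=0$, whose generic perturbations as discs have $4$, $2$ and $1$ double points. By Theorem 3 all $120$ elements are represented by embedded discs. So none of the three discs is minimal.

\section{Reduction to closed braids}

Let $K$, $N$, $L$, $Y$ be as in Theorem 2 and put $\nu=\slk(K)\ge1$. Choose radii $R_1<R_2<R_3$, smaller than that of $N$, with $L\subset\{|w|<R_1\}$. We shall fill the tori $T_R=\{|w|=R\}$, $R_1\le R\le R_2$, by discs that are holomorphic for the same almost complex structure as an extension of $Y$.

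Let $\omega=d\eta$ be the standard symplectic form on $\C^2$, with $\eta$ its radial primitive. A positive contact form $\alpha$ for $\xi$ identifies $\C^2\setminus\{0\}$ with $\R\times S^3$ so that rays become the lines $\R\times\{x\}$ and $\eta=e^s\alpha$. Let $W_\alpha$ be the star-shaped ball bounded by $\{s=0\}$. We identify its boundary with $S^3$. An $\omega$-compatible almost complex structure is \emph{adapted} to $\alpha$ on a set if there it is independent of $s$, preserves $\xi$, and maps $\partial_s$ to the Reeb field. On such a set $e^s$ is strictly plurisubharmonic.

Choose $\alpha_0$ equal to $d\theta+2r^2d\varphi$ for $|w|\le R_3$. Over this part of $S^3$, the functions $z=\exp(s-|w|^2+i\theta)$ and $w$ define an integrable structure adapted to $\alpha_0$. We call it the model structure. In it, $T_R$ bounds the discs $\{z=\mathrm{const},\ |w|\le R\}$ with $|z|=e^{-R^2}$. Their union is the graph
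\begin{equation}\label{graph}
s=|w|^2-R^2,\qquad |w|\le R .
\end{equation}

Multiply $\alpha_0$ by a positive function which equals $1$ on $L$ and outside a small neighbourhood of $L$. For suitable normal derivatives along $L$, the resulting form $\alpha_1$ has Reeb field tangent to $L$. Put $\alpha_t=(1-t)\alpha_0+t\alpha_1$ and $W_t=W_{\alpha_t}$.

Shrink $\mathbb B^2$, together with $Y$, into the interior of $W_1$ by a homothety. Let $\alpha$ be the contact form induced on its boundary. Near this boundary, $Y$ is the trace $(s,\gamma_s(x))$, $s\le0$, of a family of parametrized transverse links, and
$$
\omega|_Y=e^s\big(\alpha(\partial_x\gamma)+d\alpha(\partial_s\gamma,\partial_x\gamma)\big)\,ds\wedge dx>0 .
$$
Replace $\gamma_s$ by $\gamma_{\kappa(s)}$, where $0\le\kappa'\le1$, $\kappa(s)=s$ for $s\le-\varepsilon$ and $\kappa(s)=0$ for $s\ge\varepsilon$. This multiplies the second term by $\kappa'$, so the sum stays positive. Continuing radially, we obtain a symplectic surface $\hat Y\subset W_1$ which is diffeomorphic to $Y$, has boundary $L$, and is radial near $\partial W_1$.

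Now choose a smooth path of $\omega$-compatible structures $J_t$ on $W_t$ such that:
\begin{itemize}
\item $J_t$ is adapted to $\alpha_t$ near $\partial W_t$, and is the model structure near the tori $T_R$;
\item $J_0$ is the model structure on $\{-R_3^2\le s\le0,\ |w|\le R_3\}$;
\item $\hat Y$ is $J_1$-holomorphic.
\end{itemize}
The last condition is consistent with the first because $L$ consists of Reeb orbits of $\alpha_1$. The path exists because the spaces of choices are contractible.

In this section a \emph{disc} is a nonconstant $J_t$-holomorphic map $(\overline\D,\partial\D)\to(W_t,T_R)$. By the maximum principle and the Hopf lemma, it maps $\D$ to the interior of $W_t$ and is transverse to $\partial W_t$. We say that it has class $(a,b)$ if its boundary is homologous in $T_R$ to $a$ Seifert longitudes plus $b$ meridians. The torus $T_R$ is Lagrangian, so the area of a disc is a linear function of its class. A disc is \emph{simple} if its injective points are dense.

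\begin{lm}{\bf (Intersections of discs)}
Fix $t$ and $R$.
\begin{enumerate}
\item[1.] A disc of class $(a,b)$ has Maslov index $2(b-a\nu)$.
\item[2.] Simple discs with different images, of classes $(a,b)$ and $(a',b')$, satisfy $ab'+a'b\ge0$. Equality holds only if they are disjoint.
\item[3.] A simple disc of class $(a,b)$ satisfies $ab-b+a\nu+1\ge0$. Equality holds only if it is embedded.
\end{enumerate}
\end{lm}

\noindent{\bf Proof of Lemma 1.} The tangent plane of $T_R$ is spanned by the Reeb field $\partial_\theta$ and the line $\xi\cap TT_R$. So the Maslov index is twice the rotation number of this line in a global trivialization of $\xi$. We may replace the line by $\partial_r\in\xi$, which is transverse to it. Along the meridian $\partial_r$ turns once. Along the Seifert longitude it is the Seifert framing of $K$, which turns $-\nu$ times. This proves 1.

For discs of this kind, Geiges and Zehmisch \cite[Sections 8 and 9]{GZ} define an intersection number $A\bullet A'$. It depends only on the relative homotopy classes, and it counts interior intersections twice and boundary intersections once. For discs with different images it is nonnegative, and it vanishes only if they are disjoint \cite[Theorem 9.2]{GZ}. For a simple disc of Maslov index $\mu(A)$, the number $A\bullet A-\mu(A)+2$ is nonnegative, and it vanishes exactly for embeddings \cite[Theorem 9.4]{GZ}.

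To compute $A\bullet A'$, take smooth representatives in general position. Push the boundary of one of them off $T_R$ within $\partial W_t$, once to each side. An interior intersection survives both times. A boundary intersection becomes an interior one, of the same sign, exactly once. Hence $A\bullet A'$ is the sum of the two resulting linking numbers, which are $ab'$ and $a'b$. Statements 2 and 3 follow. \hfill$\Box$

\begin{lm}{\bf (No bubbling)}
Every disc of class $(0,1)$ is embedded. The space $\mathcal M$ of triples $(t,R,\Delta)$, where $\Delta$ is an unparametrized disc of class $(0,1)$, is compact.
\end{lm}

\noindent{\bf Proof of Lemma 2.} The areas are bounded, and there are no holomorphic spheres because $\omega$ is exact. By Gromov compactness \cite{Fr}, a sequence in $\mathcal M$ has a subsequence converging to a tree of discs. By Lazzarini's theorem \cite{La}, the class of a disc which is not simple is a sum of at least two classes of simple discs. It therefore suffices to exclude a decomposition
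$$
(0,1)=\sum_{i=1}^m(a_i,b_i),\qquad m\ge2,
$$
into classes of simple discs for the same $t$ and $R$. Once this is done, the limit is a single simple disc, and it is embedded by Lemma 1.

Each summand has positive area smaller than that of $(0,1)$. So no $a_i$ vanishes, and both signs occur among the $a_i$. If $a_i<0$, statement 3 of Lemma 1 gives
$$
(1+|a_i|)\,b_i\le1-|a_i|\,\nu\le0,
$$
so $b_i\le0$. If $a_j>0$, choose $i$ with $a_i<0$. Statement 2 gives $a_ib_j\ge-a_jb_i\ge0$, so $b_j\le0$. This contradicts $\sum b_i=1$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem 2.} An embedded disc of Maslov index $2$ has a normal bundle of Maslov index $0$. The linearized Cauchy--Riemann operator on this bundle is then surjective, and its kernel is spanned by a nowhere vanishing section \cite{HLS}. With Lemma 2 this shows that $\mathcal M\to[0,1]\times[R_1,R_2]$ is a proper submersion with one-dimensional fibres.

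By Lemma 1, different discs in the same fibre are disjoint. For $t=0$ the boundaries of the model discs cover $T_R$, so these discs form the whole fibre. Hence every fibre is a circle, and its discs foliate an embedded solid torus $H_{t,R}\subset W_t$ with boundary $T_R$. These solid tori depend smoothly on $t$ and $R$.

We claim that for $t=1$ the evaluation map from the total space of the two-parameter family of discs to $W_1$ is a local diffeomorphism. A nonzero tangent vector to the family gives a section of the normal bundle that solves the linearized equation. If the vector is tangent to the circle $R=\mathrm{const}$, the section has no zeros. Otherwise its boundary values are tangent to $\partial W_1$ and transverse to $T_R$, so it has no zeros on the boundary. The set of nonzero tangent vectors is connected, so all these sections have the same algebraic number of zeros, namely $0$. By the similarity principle every zero counts positively. Hence there are none, which proves the claim. By Sard's theorem we can now fix $R$ so that $H=H_{1,R}$ is transverse to $\hat Y$.

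A leaf of $H$ has intersection number $n$ with $\hat Y$, since $n$ is the linking number of $L$ with the meridian. Positivity of intersections gives $n\ge0$. At a point of $\hat Y\cap H$, the tangent planes of $\hat Y$ and of the leaf are complex lines, and they differ because $\hat Y$ is transverse to $H$. So $L'=\hat Y\cap H$ meets every leaf transversally and positively in $n$ points.

Let $W'$ be the closure of the component of $W_1\setminus H$ that is adjacent to the knot exterior $S^3\setminus\{|w|\le R\}$. The family $H_{t,R}$ is an isotopy of foliated solid tori between $H$ and the graph \eqref{graph}. For the graph, the corresponding component is star-shaped, and radial projection takes the leaves to the meridian discs of $\{|w|\le R\}$. By isotopy extension, $W'$ is a standard 4-ball after rounding the corner, and $L'\subset\partial W'$ is a closed $n$-braid around $K$. The required subsurface is $\hat Y\cap W'$. \hfill$\Box$

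\section{Proof of the genus estimates}

We use the invariant $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. For $0<t\le1$ put $\upsilon_t(J)=-\Upsilon_J(t)/t$. This is a concordance homomorphism with $|\upsilon_t|\le g_4$, and it tends to $\tau$ as $t\to0$. Moreover $\Upsilon_J(2)=0$.

\medskip

\noindent{\bf Proof of Proposition 1.} Let $L=\beta(K)$, let $e$ be the exponent sum of $\beta$, and let $\hat\beta$ be its ordinary closure. With $n$ band moves we can split $L$ into $\hat\beta$ and the $(n,0)$-cable of $K$. Another $n$ band moves give $K_{n,1}\#\hat\beta$, where $K_{n,1}$ is the $(n,1)$-cable. The resulting cobordism has genus $n$, so
$$
|\upsilon_t(L)-\upsilon_t(K_{n,1})-\upsilon_t(\hat\beta)|\le n .
$$
For $0<t\le2/n$, Chen's cabling inequality \cite{Ch} states that
$$
0\le\upsilon_t(K_{n,1})+\frac{\Upsilon_K(nt)}t\le n-1 .
$$
In the same range, the slice-Bennequin inequality of \cite[Section 3]{FK}, applied to $\beta$ and to its mirror image, gives
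$$
\Big|\upsilon_t(\hat\beta)-\frac e2\Big|\le\frac{n-1}2 .
$$
Letting $t\to0$ we get
$$
g_4(L)\ge\tau(L)\ge n\tau(K)+\frac{e-3n+1}2 .
$$
At $t=2/n$ the contribution of $K$ vanishes, and we get
$$
g_4(L)\ge-\upsilon_{2/n}(L)\ge-\frac{e+5n-3}2 .
$$
The sum of the two inequalities is $2g_4(L)\ge n\tau(K)-4n+2$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem 1.} Since $\slk(K)=2g_4(K)-1>0$, Theorem 2 applies. So $n\ge0$. For $n>0$ we obtain a surface $Y'$ in the 4-ball, bounded by some $\beta(K)$, with $g(Y')\le g(Y)=g_4(L)$. Here the genus of a disconnected surface is the sum of the genera of its components. If $n=1$, then $\beta(K)$ is isotopic to $K$, which proves statement 1.

Let $n\ge2$. Multiplying $\beta$ by at most $n-1$ standard generators, we get a braid $\beta'$ with connected closure. Each generator adds one band to $Y'$ and raises its genus by at most one. Proposition 1 and the equality $\tau(K)=g_4(K)$ give
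$$
g_4(L)+n-1\ge g_4(\beta'(K))\ge\frac n2\,g_4(K)-2n+1,
$$
which is \eqref{half}.

For statement 3, take the braid of Example 2. Its closure can be placed in a thin standard tube around the closure of $\sigma_1^{2g+1}$. By Rudolph's construction \cite{R}, each of the two closed braids is transversely isotopic to an analytic knot. Extend the isotopy of the cable to a contact isotopy of $S^3$, and carry the companion and the tube along. We obtain $K$, $N$ and an analytic knot $L\subset N$ with $n=2$ and $g_4(L)=g+2$.

For $n=2m$, let $f$ be a defining function of the smooth curve $Y$ bounded by this $L$. Choose a holomorphic function $h$ near the closed ball whose restriction to $\overline Y$ has exactly one zero, simple and in the interior. For small $\varepsilon\ne0$, the curve $\{f^m=\varepsilon h\}\cap\mathbb B^2$ is diffeomorphic to an $m$-fold cyclic cover of $Y$ branched over one point. Its boundary is a knot in $N$ of winding number $2m$, and its genus is $m(g+2)$. \hfill$\Box$

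\section{Enlarging embedded discs}

In this section $X$ is a Stein surface with a Riemannian distance. An \emph{embedded disc} $(M,f)$ consists of a closed Jordan domain $M\subset\C$ with real-analytic boundary and a holomorphic embedding $f$ of a neighbourhood of $M$ into $X$. Finitely many holomorphic vector fields span $TX$ along any compact set. Composing with their flows for small times, we can therefore make $f$ or $f|_{\partial M}$ transverse to any given submanifold.

\begin{prop}
Let $Q\subset X$ be compact and $\mathcal O(X)$-convex, and let $(\overline\D,f_0)$ be an embedded disc with $f_0(\partial\D)\cap Q=\emptyset$. For each compact set $P\subset X$ and each $\varepsilon_0>0$ there is an embedded disc $(M,f)$ with $\overline\D\subset\operatorname{int}M$ such that
$$
\operatorname{dist}(f,f_0)<\varepsilon_0\ \text{ on }\overline\D,\qquad
f(M\setminus\D)\cap Q=\emptyset,\qquad f(\partial M)\cap P=\emptyset .
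$$
\end{prop}

For small $\varepsilon_0$, the loops $f|_{\partial M}$ and $f_0|_{\partial\D}$ are then homotopic in $X\setminus Q$. The proof needs four lemmas. The first adapts an argument given in \cite[Section 2]{AF} for $\C^2$.

\begin{lm}
After an arbitrarily small perturbation of $f_0$, the set $Q\cup f_0(\overline\D)$ is $\mathcal O(X)$-convex.
\end{lm}

\noindent{\bf Proof of Lemma 3.} Choose $R>1$ so that $f_0$ is an embedding near $R\overline\D$ and $f_0(R\overline\D\setminus\D)$ misses $Q$. A neighbourhood of $f_0(R\overline\D)$ is biholomorphic to a bidisc in which the disc is horizontal. Replace $f_0$ by the graph of a small function $h$ that is continuous on $R\overline\D$, is holomorphic inside, and extends across no boundary point. Put $\Gamma=f_0(\partial\D)$ and $S=f_0(R\D)$.

The hull of $Q\cup f_0(\overline\D)$ equals the hull of $Q\cup\Gamma$. Embed $X$ in some $\C^m$. By Stolzenberg's theorem \cite{St}, this hull is $Q\cup\Gamma\cup Z$, where $Z$ is empty or a closed complex curve in $X\setminus(Q\cup\Gamma)$.

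Suppose $Z$ contains an open piece of the annulus $f_0(R\D\setminus\overline\D)$. Then it contains the whole annulus together with its outer boundary. Near a point of $R\,\partial\D$, the function $h$ therefore satisfies a monic polynomial equation with holomorphic coefficients and nonzero discriminant. So $h$ extends across some boundary point, which is impossible.

Hence the union $Z'$ of those irreducible components of $Z$ that are not contained in $f_0(\overline\D)$ meets $S\setminus(Q\cup\Gamma)$ in a discrete set. Near a point of $\Gamma$, the curve $Z'\setminus S$ is analytic off $S$, and its closure is analytic at the points of $S\setminus\Gamma$. By the Thullen--Remmert--Stein theorem \cite{RS}, its closure is then analytic at all nearby points of $S$. Thus $\overline{Z'}\setminus Q$ is a closed complex curve in $X\setminus Q$ that is relatively compact in $X$. By the maximum principle it lies in the hull of $Q$, which is $Q$. So $Z'$ is empty. \hfill$\Box$

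\medskip

Call a strictly plurisubharmonic Morse function \emph{normalized} if its critical points lie on different levels and it is a quadratic polynomial in holomorphic coordinates near each of them. This can be achieved by a small perturbation. All indices are at most $2$. The next lemma is \cite[Lemma 6.7]{F}; see also \cite[Lemma 3.1]{DF2}.

\begin{lm}{\bf (Forstneri\v c)}
Let $\phi$ be a normalized exhaustion function with a critical point of index $k\ge1$ on the level $t$. For small $c>0$ there are
\begin{itemize}
\item a number $c'\in(0,c)$,
\item a closed $k$-disc $E$ through the critical point, with $\partial E\subset\{\phi=t-c\}$, which lies in $\R^2$ in suitable holomorphic coordinates, and
\item a smooth strictly plurisubharmonic function $\chi\ge\phi-t$ on $\{\phi<t+3c\}$ without critical values in $(0,3c)$,
\end{itemize}
such that
$$
\{\phi\le t-c\}\cup E\subset\{\chi\le0\}\subset\{\phi\le t-c'\}\cup E,\qquad
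\{\phi\le t+c\}\subset\{\chi\le2c\}.
$$
\end{lm}

The domain of $\chi$ is Stein and Runge. So the sets $\{\chi\le b\}$, $b<3c$, are compact and $\mathcal O(X)$-convex.

By Lemma 3 we may assume that $Q\cup f_0(\overline\D)$ is $\mathcal O(X)$-convex. Fix $r>1$ close to $1$, and a normalized exhaustion function $\phi$ of $X$ that is negative on $Q\cup f_0(\overline\D)$ and positive on $f_0(r\,\partial\D)$. Put $A=\{\phi\le0\}$. Call an embedded disc $(M,f)$ \emph{admissible} if
$$
\overline\D\subset\operatorname{int}M,\qquad
\operatorname{dist}(f,f_0)<\varepsilon_0\ \text{ and }\ \phi\circ f<0\ \text{ on }\overline\D,\qquad
f(M\setminus\D)\cap Q=\emptyset .
$$
Call a compact set \emph{reachable} if it is disjoint from the boundary of some admissible disc. The set $A$ is reachable, and every reachable set has a reachable neighbourhood. We must show that all compact sets are reachable.

Let $G\Subset O\subset X$ be open sets. We call $z\in\mathcal O(X)$ a \emph{cap function} for $G$ if there are a holomorphic vector field $V$ on $X$ with $Vz=0$, a number $\delta>0$, and a holomorphic function $w$ on an open set $U\subset O$, with the following properties. The pair $(z,w)$ maps $U$ biholomorphically onto the product of a disc with $\{|w|<5\}$. In this chart $V=\partial/\partial w$. Finally,
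\begin{equation}\label{cap}
G\cap\{\re z\ge-\delta\}\subset\{x\in U:\ |w(x)|<1\}.
\end{equation}

\begin{lm}{\bf (Removing a Levi-flat face)}
Let $z$ be a cap function for $G$. Let $\psi$ be continuous and plurisubharmonic on $O$, with $\{\psi\le\varepsilon\}$ a compact subset of $G$ for some $\varepsilon>0$. Put $P=\{\psi\le0\}$ and assume that $A\subset P\cap\{\re z<0\}$. If some admissible disc in $G$ has boundary disjoint from $P\cap\{\re z\le0\}$, then some admissible disc in $G$ has boundary disjoint from $P$.
\end{lm}

\noindent{\bf Proof of Lemma 5.} Let $(M,f)$ be the given disc and put $h=z\circ f$. Using the complex flow of $V$, define
$$
F_\lambda(\zeta)=\exp\big(e^{\lambda h(\zeta)}V\big)f(\zeta)
\quad\text{near}\quad
M_\lambda=\{\zeta\in M:\ |e^{\lambda h(\zeta)}|\le2\}.
$$
For large $\lambda>0$ this is well defined and takes values in $O$. Indeed, where $\re h\ge-\delta$ we are composing $f$ with the shear $(z,w)\mapsto(z,w+e^{\lambda z})$ of the chart. Elsewhere the flow time has modulus at most $e^{-\lambda\delta}$. The map $x\mapsto\exp(e^{\lambda z(x)}V)x$ preserves $z$ and is a flow map on each level set of $z$. It is therefore injective, hence locally biholomorphic, and $F_\lambda$ is an embedding. We note two properties.
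\begin{enumerate}
\item[(i)] We have $z\circ F_\lambda=h$, and $F_\lambda\to f$ uniformly on $\{\re h\le-\delta'\}$ for each $\delta'>0$, as $\lambda\to\infty$.
\item[(ii)] If $|e^{\lambda h(\zeta)}|=2$, then $F_\lambda(\zeta)\notin G$. This follows from \eqref{cap}.
\end{enumerate}

The main step is to find a loop $\gamma_\lambda\subset\operatorname{int}M$ that winds once around $\overline\D$ and satisfies
\begin{equation}\label{barrier}
F_\lambda(\gamma_\lambda\cap M_\lambda)\cap P=\emptyset .
\end{equation}
Start with a Jordan curve $\gamma\subset\operatorname{int}M$ close to $\partial M$, such that $f(\gamma)$ misses $P\cap\{\re z\le0\}$. We may assume that $\gamma$ meets $\{\re h=0\}$ in finitely many points. We may also assume that near each of them $h$ is a local coordinate in which $\gamma$ is a horizontal segment.

Let $q$ be one of these points, and write $f(q)=(z_0,w_0)$ in the chart. The slice
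$$
P_0=\{w:\ (z_0,w)\in P\}
$$
is a compact subset of the unit disc which does not contain $w_0$. Its complement is connected, by the maximum principle for $\psi$. So $w_0$ can be joined to infinity outside $P_0$ by a path that is radial from $w_0$ near both ends. In logarithmic coordinates this is a path $\ell:\R\to\C$ such that $w_0+e^{\ell(s)}\notin P_0$ for all $s$, and $\ell(s)-s$ is constant near each end of $\R$.

Fix a small $\eta>0$. Choose an integer $j$ with $|\lambda z_0-2\pi ij|\le\pi$. The path
$$
h=\frac{\ell(s)+2\pi ij}\lambda,\qquad |s|\le\lambda\eta,
$$
stays within $O(1/\lambda)$ of the piece $[z_0-\eta,z_0+\eta]$ of $\gamma$. Substitute it for this piece, joining the ends by segments of length $O(1/\lambda)$. On the new path $e^{\lambda h}=e^{\ell(s)}$. So at those of its points that lie in $M_\lambda$, the map $F_\lambda$ takes values close to the compact set
$$
\{z_0\}\times\big(\{w_0\}\cup\{w_0+e^{\ell(s)}:\ |e^{\ell(s)}|\le2\}\big),
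$$
which is disjoint from $P$. The distance is as small as we like if $\eta$ is small and $\lambda$ is large.

Do this at every point $q$ and call the result $\gamma_\lambda$. On the rest of $\gamma_\lambda$, including the joining segments, $|\re h|$ is bounded below independently of $\lambda$. For large $\lambda$, the points with $\re h>0$ are not in $M_\lambda$. The points with $\re h<0$ are mapped outside $P$, by (i) and the choice of $\gamma$. This proves \eqref{barrier}.

Fix a large $\lambda$. By (ii) and \eqref{barrier} there is $\varepsilon'\in(0,\varepsilon)$ such that $\psi\circ F_\lambda>\varepsilon'$ on $\gamma_\lambda\cap M_\lambda$ and on $\{|e^{\lambda h}|=2\}$. Let $\mathcal U$ be the component containing $\overline\D$ of
$$
\{\zeta\in\operatorname{int}M:\ |e^{\lambda h(\zeta)}|<2,\ \psi(F_\lambda(\zeta))<\varepsilon'\}.
$$
It does not meet $\gamma_\lambda$, so it is relatively compact in $\operatorname{int}M$, and $\psi\circ F_\lambda=\varepsilon'$ on its boundary. It is simply connected, by the maximum principle applied first to $e^{\lambda h}$ and then to $\psi\circ F_\lambda$. Choose a closed Jordan domain $M'\subset\mathcal U$ with real-analytic boundary whose interior contains the compact set $\mathcal U\cap F_\lambda^{-1}(P)$. Then $F_\lambda(M')\subset G$ and $F_\lambda(\partial M')\cap P=\emptyset$.

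It remains to check admissibility. The function $\re z$ is bounded above by a negative constant on $A$. So by (i), $F_\lambda$ is uniformly close to $f$ on $\overline\D$ and at all points that $F_\lambda$ maps into $Q$. Since $f(M\setminus\D)$ has positive distance from $Q$, the disc $(M',F_\lambda)$ is admissible for large $\lambda$. \hfill$\Box$

\begin{lm}{\bf (Passing a level)}
Let $O$ be $X$ or a set $\{\phi<\mathrm{const}\}$, and let $\chi$ be smooth and strictly plurisubharmonic on $O$. Suppose that $\{\chi\le t+\varepsilon\}$ is compact for small $\varepsilon>0$, that $A\subset\{\chi<t\}$, and that every critical point on $\{\chi=t\}$ is a nondegenerate local minimum. If $\{\chi\le a\}$ is reachable for all $a<t$, then $\{\chi\le t+\varepsilon\}$ is reachable for some $\varepsilon>0$.
\end{lm}

\noindent{\bf Proof of Lemma 6.} Let $\chi(p)=t$. There is a function $z_p$, holomorphic near $\{\chi\le t\}$, with $z_p(p)=0$, $dz_p(p)\ne0$ and $\re z_p<0$ on $\{\chi\le t\}\setminus\{p\}$. At a regular point this is a peak function of a strictly pseudoconvex domain \cite{Fo}. A local minimum is an isolated point of $\{\chi\le t\}$, and there we take a local coordinate near $p$ and the constant $-1$ elsewhere.

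Let $V_1,V_2$ be holomorphic vector fields on $X$ that span $T_pX$. To a function $z$ associate the field $V=(V_1z)V_2-(V_2z)V_1$, which satisfies $Vz=0$. For $z=z_p$ it does not vanish at $p$. After multiplying $V_1$ by a small constant, the flow of $V$ from a small transversal through $p$ gives an arbitrarily small chart $(z_p,w)$, $|w|<5$, centred at $p$.

For small $\delta>0$, the set $\{\chi\le t,\ \re z_p\ge-2\delta\}$ misses $A$ and lies in the part $|w|<1$ of the chart. So $z=z_p+\delta$ satisfies $\re z(p)>0$ and $\re z<0$ on $A$. It also satisfies \eqref{cap} for $G=\{\chi<t+2\varepsilon\}$ if $\varepsilon$ is small. These conditions survive a small perturbation of $z$, with the corresponding perturbation of $V$ and of the chart. By the Oka--Weil theorem we may thus assume that $z\in\mathcal O(X)$.

Choose finitely many such functions $z_1,\dots,z_m$ so that the sets $\{\re z_j>0\}$ cover $\{\chi=t\}$. Take $\varepsilon$ so small that they cover $\{t\le\chi\le t+\varepsilon\}$ and that all $z_j$ are cap functions for $G$. For $0\le k\le m$ put
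$$
\psi_k=\max(\chi-t-\varepsilon,\ \re z_{k+1},\dots,\re z_m),\qquad P_k=\{\psi_k\le0\}.
$$
Then $P_0\subset\{\chi<a\}$ for some $a<t$, and $P_m=\{\chi\le t+\varepsilon\}$.

Take an admissible disc $(M,f)$ whose boundary misses $\{\chi\le a\}$. The component of $f^{-1}(\{\chi<a\})$ containing $\overline\D$ is simply connected, by the maximum principle for $\phi$ and $\chi$. Shrinking $M$ to a large closed disc in this component, we get an admissible disc in $G$ whose boundary misses $P_0$. Since $P_{k-1}=P_k\cap\{\re z_k\le0\}$, applying Lemma 5 $m$ times shows that $P_m$ is reachable. \hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition 2.} Let $t>0$ be the supremum of the numbers $a$ for which $\{\phi\le a\}$ is reachable. Suppose that $t$ is finite. By Lemma 6 with $\chi=\phi$, the level $t$ contains a critical point of index $1$ or $2$. Apply Lemma 4 with $c<t$.

Take an admissible disc whose boundary misses $\{\phi\le t-c'\}$. Since $1+\dim E<4$, after a small perturbation its boundary also misses $E$. So $\{\chi\le a\}$ is reachable for small $a>0$. As $\chi$ has no critical values in $(0,3c)$, Lemma 6 shows that the supremum of the reachable levels of $\chi$ exceeds $2c$. Hence $\{\phi\le t+c\}$ is reachable, a contradiction. \hfill$\Box$

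\section{Proof of the Dehn lemma}

Write $\Omega=\{\rho<0\}$, where $\rho$ is strictly plurisubharmonic near $\overline\Omega$, is normalized, and has $0$ as a regular value. We first work in the Stein surface $\Omega$. For a regular value $a<0$ put $\Omega_a=\{a<\rho<0\}$, and consider the following statement.

\begin{enumerate}
\item[$(D_a)$] {\em Every loop in $\Omega_a$ that is contractible in $\Omega$ is freely homotopic in $\Omega_a$ to the boundary of an embedded disc in $\Omega$.}
\end{enumerate}

\noindent For $a<\min\rho$ it holds, since any small disc will do.

Let $a<b$ be regular values with no critical point of index $2$ between them. Up to homotopy, $\Omega_a$ is obtained from $\Omega_b$ by attaching cells of dimension at least $3$. So the inclusion induces a bijection on free homotopy classes of loops, and $(D_b)$ implies $(D_a)$. Conversely, $(D_a)$ implies $(D_b)$ by Proposition 2 with $Q=\{\rho\le a\}$ and $P=\{\rho\le b\}$.

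Now let $t$ be the level of a critical point of index $2$. Take $c$, $c'$, $E$ and $\chi$ from Lemma 4, with $c$ so small that $t+3c<0$ and $t$ is the only critical value in $[t-c,t+3c]$. We show that $(D_{t-c'})$ implies $(D_{t+c})$.

Let $\gamma\subset\Omega_{t+c}$ be contractible in $\Omega$. We may assume that $\gamma\subset\Omega_{t+3c}$. Choose an embedded disc $\Delta$ whose boundary is homotopic to $\gamma$ in $\Omega_{t-c'}$. After a perturbation, $\Delta$ is transverse to $E$ and $\partial\Delta$ misses $E$. A generic homotopy from $\partial\Delta$ to $\gamma$ crosses $E$ in finitely many points. So in the open set $B=\Omega_{t-c'}\setminus E$, the loop $\gamma$ is freely homotopic to a product
\begin{equation}\label{lasso}
\partial\Delta\cdot\prod_{j=1}^k\lambda_j\,m_j\,\lambda_j^{-1},
\end{equation}
where the $m_j$ are small circles around $E$, with either orientation, and the $\lambda_j$ are paths.

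In the coordinates in which $E\subset\R^2$, complex lines of the directions $(1,i)$ and $(1,-i)$ meet $E$ transversally and with opposite signs. Hence we may take $m_j=\partial\Delta_j$, where the $\Delta_j$ are small discs in such lines, disjoint from each other and from $\Delta$. By general position, we may replace the $\lambda_j$ by disjoint embedded arcs in $B$ that join $\partial\Delta$ to $\partial\Delta_j$ and otherwise miss all the discs. We arrange that each arc leaves the boundaries at its ends in the outward tangential direction of the discs.

Let $S\subset\C$ consist of a closed disc and $k$ further closed discs, all disjoint, the latter joined to the first by disjoint smooth arcs. The configuration just constructed is the image of a smooth injective immersion of $S$ that is holomorphic near the discs. Embed $\Omega$ in some $\C^m$. Apply Mergelyan's theorem in the $C^1$ norm \cite[Theorem 16]{FFW}, followed by a holomorphic retraction of a neighbourhood onto $\Omega$. This approximates the map in $C^1(S)$ by a map into $\Omega$ that is holomorphic near $S$. A close approximation is an injective immersion on $S$, and hence an embedding near $S$. Its restriction to a thin simply connected neighbourhood of $S$ is an embedded disc. The boundary of this disc lies in $B$ and is homotopic there to \eqref{lasso}, hence to $\gamma$.

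Apply Proposition 2 to this disc, with $Q=\{\chi\le0\}$, which is disjoint from $B$, and with $P=\{\rho\le t+3c\}$. We obtain an embedded disc whose boundary lies in $\Omega_{t+3c}$ and is homotopic to $\gamma$ in $\Omega\setminus Q$. The gradient flow of $\chi$, cut off inside $\{\chi<3c\}$, pushes the homotopy off $\{\chi\le2c\}$ without moving the two loops. The homotopy then lies in $\Omega_{t+c}$, which proves $(D_{t+c})$.

\medskip

\noindent{\bf Proof of Theorem 3.} By induction over the critical levels, $(D_a)$ holds for a number $a<0$ that exceeds all critical values of $\rho$ in $\Omega$. The shell $\{a<\rho\le0\}$ is a collar of $\partial\Omega$. So the given loop is homotopic in this shell to the boundary of an embedded disc $(\overline\D,f_0)$ in $\Omega$.

Apply Proposition 2 in the Stein surface $X=\{\rho<\varepsilon\}$, for small $\varepsilon>0$, with $Q=\{\rho\le a\}$ and $P=\overline\Omega$. We obtain an embedded disc $(M,f)$ with
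$$
f(\overline\D)\subset\Omega,\qquad f(M\setminus\D)\subset\{\rho>a\},\qquad f(\partial M)\cap\overline\Omega=\emptyset,
$$
and with $f$ close to $f_0$ on $\overline\D$. After a small perturbation, $f$ is transverse to $\partial\Omega$. The component $M_0$ of $f^{-1}(\Omega)$ containing $\overline\D$ is smoothly bounded and relatively compact in $\operatorname{int}M$. It is simply connected by the maximum principle. The map $f$ takes the annulus $\overline{M_0}\setminus\D$ into the shell. Therefore the boundary of the embedded disc $f(M_0)$ is homotopic in $\partial\Omega$ to the given loop. \hfill$\Box$

\begin{thebibliography}{FFW}

\bibitem[AF]{AF} A. Alarc\'on, F. Forstneri\v c, {\em Embedded complex curves in the affine plane}, arXiv:2301.10304.

\bibitem[BO]{BO} M. Boileau, S. Orevkov, {\em Quasipositivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris 332 (2001), 825--830.

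\bibitem[Ch]{Ch} W. Chen, {\em On the Upsilon invariant of cable knots}, Algebr. Geom. Topol. 21 (2021); arXiv:1604.04760.

\bibitem[DF1]{DF1} B. Drinovec Drnov\v sek, F. Forstneri\v c, {\em Holomorphic curves in complex spaces}, Duke Math. J. 139 (2007), 203--253.

\bibitem[DF2]{DF2} B. Drinovec Drnov\v sek, F. Forstneri\v c, {\em Strongly pseudoconvex domains as subvarieties of complex manifolds}, Amer. J. Math. 132 (2010); arXiv:0708.2155.

\bibitem[DG]{DG} J. Duval, D. Gayet, {\em Riemann surfaces and totally real tori}, Comment. Math. Helv. 89 (2014); arXiv:0910.2139.

\bibitem[E]{E} Y. Eliashberg, {\em Filling by holomorphic discs and its applications}, in: Geometry of low-dimensional manifolds 2, Cambridge Univ. Press, 1990.

\bibitem[Fe]{Fe} P. Feller, {\em Optimal cobordisms between torus knots}, Comm. Anal. Geom. 24 (2016).

\bibitem[FK]{FK} P. Feller, D. Krcatovich, {\em On cobordisms between knots, braid index, and the Upsilon-invariant}, Math. Ann. 369 (2017); arXiv:1602.02637.

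\bibitem[Fo]{Fo} J. E. Forn{\ae}ss, {\em Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. 98 (1976).

\bibitem[FFW]{FFW} J. E. Forn{\ae}ss, F. Forstneri\v c, E. F. Wold, {\em Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, in: Advancements in complex analysis, Springer, 2020.

\bibitem[F]{F} F. Forstneri\v c, {\em Noncritical holomorphic functions on Stein manifolds}, Acta Math. 191 (2003); arXiv:math/0211112.

\bibitem[FG]{FG} F. Forstneri\v c, J. Globevnik, {\em Discs in pseudoconvex domains}, Comment. Math. Helv. 67 (1992).

\bibitem[FW]{FW} F. Forstneri\v c, E. F. Wold, {\em Bordered Riemann surfaces in $\C^2$}, J. Math. Pures Appl. 91 (2009).

\bibitem[Fr]{Fr} U. Frauenfelder, {\em Gromov convergence of pseudoholomorphic disks}, J. Fixed Point Theory Appl. 3 (2008).

\bibitem[GZ]{GZ} H. Geiges, K. Zehmisch, {\em Eliashberg's proof of Cerf's theorem}, J. Topol. Anal. 2 (2010); arXiv:1007.3606.

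\bibitem[GS]{GS} J. Globevnik, B. Stens{\o}nes, {\em Holomorphic embeddings of planar domains into $\C^2$}, Math. Ann. 303 (1995).

\bibitem[He]{He} M. Hedden, {\em Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications 19 (2010).

\bibitem[HLS]{HLS} H. Hofer, V. Lizan, J.-C. Sikorav, {\em On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. 7 (1997).

\bibitem[J1]{J1} B. J\"oricke, {\em Envelopes of holomorphy and holomorphic discs}, Invent. Math. 178 (2009); arXiv:0811.0140.

\bibitem[J2]{J2} B. J\"oricke, {\em Analytic knots, satellites and the 4-ball genus}, arXiv:1504.06496.

\bibitem[KM]{KM} P. Kronheimer, T. Mrowka, {\em Gauge theory for embedded surfaces I}, Topology 32 (1993).

\bibitem[La]{La} L. Lazzarini, {\em Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

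\bibitem[O1]{O1} S. Orevkov, {\em Some examples of real algebraic and real pseudoholomorphic curves}, in: Perspectives in analysis, geometry, and topology, Birkh\"auser, 2012.

\bibitem[O2]{O2} S. Orevkov, {\em Quasipositive links and connected sums}, Funct. Anal. Appl. 54 (2020); arXiv:1906.03454.

\bibitem[OSS]{OSS} P. Ozsv\'ath, A. Stipsicz, Z. Szab\'o, {\em Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).

\bibitem[P]{P} O. Plamenevskaya, {\em Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. 4 (2004).

\bibitem[RS]{RS} R. Remmert, K. Stein, {\em \"Uber die wesentlichen Singularit\"aten analytischer Mengen}, Math. Ann. 126 (1953).

\bibitem[R]{R} L. Rudolph, {\em Algebraic functions and closed braids}, Topology 22 (1983).

\bibitem[S]{S} H. Schubert, {\em Knoten und Vollringe}, Acta Math. 90 (1953).

\bibitem[St]{St} G. Stolzenberg, {\em Uniform approximation on smooth curves}, Acta Math. 115 (1966).

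\bibitem[Z]{Z} K. Zehmisch, {\em Analytic filling of totally real tori}, arXiv:1507.07136.

\end{thebibliography}

\end{document}
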